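# Inference on Means with Two Moments: A Finite Sample Gaussian Comparison and Applications to Signal Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most minimax theory for testing hypotheses about a high dimensional mean assumes Gaussian noise. We show that this theory extends to arbitrary noise with bounded covariance. We localize the mean by Huber estimators whose threshold is adapted to the sample size, the dimension and the confidence level, as in Zhou, Bose, Fan and Liu (2018), and then expand around the result. We carry the expansion to all orders over a Poisson number of observations, which leaves no remainder. Every Gaussian test can then be run on heavy-tailed data with at most twice its error probabilities, up to an exponentially small term. The loss in sample size is a factor $1+o(1)$ when the metric dimension of the parameter set is $o(n)$. For detection in an arbitrary cone, in any dimension and at vanishing error level, we prove that the Gaussian separation radius is attained with its exact constant whenever it tends to zero. We also estimate the mean of any $U$-statistic with Gaussian chaos deviations under finite variance alone. This gives the optimal squared Euclidean detection radius $\{\sqrt{d\log(1/\alpha)}+\log(1/\alpha)\}/n$ for all $d$.

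## 1. Introduction

High dimensional measurements often have heavy tails, while the benchmarks used to judge statistical procedures are computed under normality. For estimating a mean, this gap is well understood. A finite covariance suffices for Gaussian-type deviation bounds [Catoni (2012), Lugosi and Mendelson (2019)]. Later work treats leading constants [Gupta, Hopkins and Price (2024)], constrained parameter sets [Peng, Prasadan and Neykov (2026)] and other norms [Aden-Ali et al. (2026)].

This paper studies the corresponding problem for testing: *can hypotheses about a mean be tested as well under a covariance bound as under normality?* Results on estimation do not answer this, because a signal can often be detected when it is far too weak to be estimated. To our knowledge the question has remained open even for testing $\mu=0$ against a Euclidean alternative. The next two subsections describe our answer.

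### 1.1. A finite sample comparison with the Gaussian model

Zhou, Bose, Fan and Liu (2018) derive Gaussian-type inference from few moments in two steps. They first show that the Huber estimator with threshold $\tau\asymp\sqrt{n/(d+w)}$ has error $O(\sqrt{(d+w)/n})$ outside an event of probability $O(e^{-w})$. They then expand it within this neighborhood. Their expansion is linear, and its remainder and the central limit theorem determine the range in which normal calibration is valid.

We use their estimator to build a pilot and expand a smoothed Gaussian procedure around it to all orders. The resulting statistic is affine in each new observation, so its variance depends on the data distribution only through two moments. It can therefore be compared directly with its Gaussian counterpart, with no normal approximation. Theorem 2.1 makes this comparison for arbitrary hypotheses and arbitrary functionals of the mean.

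Several ingredients come from earlier work. Tournaments over nets go back to Le Cam and Birgé; see Birgé (2006). Higher order expansions around a pilot estimator are used by Robins et al. (2008) and Koltchinskii and Li (2023). The identity linking Poissonized symmetric statistics to Wiener chaos is classical [Dynkin and Mandelbaum (1983), Last and Penrose (2011)]. Ding, Hopkins and Steurer (2020) use multilinear statistics against heavy-tailed noise in a spiked matrix model. Our contribution is the general comparison and its consequences.

### 1.2. Signal detection under heavy tails

Gaussian detection radii are known for many alternatives [Baraud (2002), Ingster and Suslina (2003), Collier, Comminges and Tsybakov (2017)]. Extensions beyond normality assume bounded observations [Blanchard and Fermanian (2021)], or moments of order above two or restrictions on the dependence between coordinates [Delaigle, Hall and Jin (2011), Li et al. (2023), Liu et al. (2026)]. Canonne et al. (2023) allow outliers but assume that the clean data are Gaussian.

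Consider the Euclidean alternative in $\mathbb R^d$, with both error probabilities at most $\alpha=e^{-L}$. Under a covariance bound alone, the best squared radius known to us is of order
$$
\min\{d+L,\ L\sqrt d\,\}/n .
$$
The first term comes from the estimator of Lugosi and Mendelson (2019). The second comes from medians of $U$-statistics [Joly and Lugosi (2016)]. The Gaussian value is $(\sqrt{dL}+L)/n$, which is smaller by a factor $d^{1/4}$ when $L=\sqrt d$.

Corollary 3.1 closes this gap for all $d$. Theorem 3.1 treats every cone of alternatives and recovers the Gaussian constant as well as the rate. Proposition 3.1 shows that its size condition cannot be dropped.

### 1.3. Organization of the paper

Section 2 states the comparison theorem. Section 3 treats signal detection and $U$-statistics, and Section 4 discusses limitations. All proofs are in the appendices.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $B(z,r)$ for a closed ball, $G$ for a standard Gaussian vector and $\Phi$ for the standard normal distribution function. The derivative in direction $y$ is $\partial_y$. The letter $C$ denotes absolute constants. Tests take values in $[0,1]$, and procedures may be randomized. The Huber loss $\ell_\tau$ has $\ell_\tau(0)=0$ and derivative $\psi_\tau(x)=\max\{-\tau,\min(x,\tau)\}$.

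## 2. Gaussian comparison: A finite sample theory

For $\Theta\subset\mathbb R^d$, let $\mathcal P(\Theta)$ be the class of all distributions with mean $\mu\in\Theta$ and covariance $\Sigma\preceq I_d$. Any known positive definite bound on $\Sigma$ reduces to this one by a linear map. We observe independent $X_1,\dots,X_n$ from some $P\in\mathcal P(\Theta)$.

**Condition 2.1.** There are $D,R\ge0$ such that, for every $z\in\mathbb R^d$ and every positive $r\ge R$, the set $\Theta\cap B(z,2r)$ can be covered by at most $2^D$ balls of radius $r$.

With $R=0$, the condition holds for $\mathbb R^d$ with $D=d\log_25$, and for the $s$-sparse vectors with $D\le Cs\log(ed/s)$. It holds with $D=0$ for any subset of a ball of radius $R$, in any dimension.

Fix $w\ge1$, assume $n\ge256(D+w)$, and set
$$
\eta=\sqrt{\frac{D+w}{n}},\qquad n_1=\lceil\eta n\rceil,\qquad \tau=\sqrt{\frac{n_1}{D+w}},
$$
$$
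r_0=\max(R,40/\tau),\qquad \lambda=(1-4\eta)n,\qquad n_*=\frac{\lambda}{1+100r_0^2}.
$$
Since $\tau^{-2}\le\eta\le1/16$, we have
$$
n/n_*\le1+C(R^2+\eta).\tag{2.1}
$$

*Step 1 (adaptive Huber pilot).* For a unit vector $u$, let $\hat m(u)$ be the midpoint of the interval of minimizers of
$$
m\mapsto\sum_{i=1}^{n_1}\ell_\tau(\langle u,X_i\rangle-m).
$$
Let $\Theta'$ be a maximal subset of $\Theta$ with pairwise distances greater than $2r_0$, and enumerate it. For distinct $\nu,\nu'\in\Theta'$, say that $\nu'$ *beats* $\nu$ if
$$
\hat m(u)\ge\langle u,(\nu+\nu')/2\rangle,\qquad u=(\nu'-\nu)/\|\nu'-\nu\|.
$$
The pilot $\tilde\mu$ is the first point of $\Theta'$ that is not beaten by any point at distance greater than $8r_0$. If there is none, take the first point of $\Theta'$.

*Step 2 (expansion).* Take a center $c$, a variance $v>0$, observations $X_1',X_2',\dots$ and an independent $N\sim\mathrm{Poisson}(\lambda)$. For a function $f$ on $\mathbb R^d$, put $F(z)=\mathbb Ef(z+\sqrt v\,G)$ and $Y_i=X_i'-c$, and define
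$$
\begin{aligned}
\mathcal Tf&=\Big\{\prod_{i=1}^N(1+\lambda^{-1}\partial_{Y_i})\Big\}F(c)\\
&=F(c)+\frac1\lambda\sum_{i\le N}\partial_{Y_i}F(c)+\frac1{\lambda^2}\sum_{i<j\le N}\partial_{Y_i}\partial_{Y_j}F(c)+\cdots .
\end{aligned}\tag{2.2}
$$
Given a statistic $T$ for the Gaussian model, let $\widetilde T=\mathcal TT$, computed coordinatewise with $c=\tilde\mu$, $v=1/n_*$ and $X_i'=X_{n_1+i}$. If $N>n-n_1$, set $\widetilde T=0$.

**Theorem 2.1.** *Assume Condition 2.1, $w\ge1$ and $n\ge256(D+w)$. For $P\in\mathcal P(\Theta)$ with mean $\mu$, let $Z\sim N(\mu,I_d/n_*)$.*

*(i) For every such $P$ there is an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-2e^{-w}$ and the following property. If $T:\mathbb R^d\to\mathbb R^q$ is square integrable under $N(z,I_d/n_*)$ for all $z\in\Theta$, then*
$$
\mathbb E\big\{\|\widetilde T-b\|^2\,1_{\mathcal E}\big\}\le\mathbb E\|T(Z)-b\|^2\qquad\text{for all }b\in\mathbb R^q .
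$$

*(ii) For every test $\phi$ on $\mathbb R^d$ there is a test $\phi^\dagger$ based on $X_1,\dots,X_n$ such that, for all $P\in\mathcal P(\Theta)$,*
$$
\mathbb E\phi^\dagger\le2\,\mathbb E\phi(Z)+2e^{-w},\qquad \mathbb E(1-\phi^\dagger)\le2\,\mathbb E\{1-\phi(Z)\}+2e^{-w}.
$$

*(iii) Let $g:\Theta\to\mathbb R$ be any functional and let $\varepsilon>0$. Suppose that $\mathbb P\{|T(Z)-g(\mu)|>\varepsilon\}\le\delta$ for all $\mu\in\Theta$. Then for every integer $k\ge1$ there is an estimator $\hat g$ such that, for all $P\in\mathcal P(\Theta)$,*
$$
\mathbb P\{|\hat g-g(\mu)|>(1+1/k)\varepsilon\}\le50k\delta+2e^{-w}.
$$

By (2.1), $n_*\sim n$ when $D+w=o(n)$ and $R\to0$. If $R$ is only bounded, then $n_*\asymp n$. The class $\mathcal P(\Theta)$ contains the distributions $N(\mu,I_d)$, so Gaussian lower bounds apply to it. Gaussian noise is thus least favorable, up to the stated losses.

No structure is required of the hypotheses or of $g$. In particular, for $d=o(n)$ the theorem covers composite nulls, shape constraints and nonsmooth functionals such as $\|\mu\|_1$.

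**Remark 2.1.** The factor 2 in (ii) cannot be replaced by $1+o(1)$. Let $X=\pm2\sqrt n$ with probability $1/(4n)$ and $X=0$ otherwise, where the sign specifies the hypothesis. The two means are $\pm1/(2\sqrt n)$. All observations vanish with probability at least $3/4$, so the two errors of any test sum to at least $3/4$. In the Gaussian model the optimal sum is $2\Phi(-1/2)<0.62$.

## 3. Signal detection for heavy-tailed data

### 3.1. Cone alternatives

Let $K\subset\mathbb R^d$ contain a nonzero vector and be closed under multiplication by positive scalars. It need not be convex. Consider
$$
H_0:\mu=0\qquad\text{versus}\qquad H_1:\mu\in K,\ \|\mu\|\ge\rho .
$$
Let $\rho_n(K,\alpha)$ be the infimum of those $\rho$ for which some test based on $n$ observations has both error probabilities at most $\alpha$, uniformly over distributions with $\Sigma\preceq I_d$. Let $\rho_G(K,\alpha)$ be the same quantity for a single observation from $N(\mu,I_d)$. By sufficiency and scaling, the Gaussian radius for $n$ observations is $\rho_G/\sqrt n$.

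Here the null value can serve as the center in (2.2), and rescaling the data takes the place of the pilot. Condition 2.1 is then unnecessary.

**Theorem 3.1.** *Let $0<\alpha<1/4$ and*
$$
\bar\rho^{\,2}=\Big\{1+\frac{8}{\log(1/(4\alpha))}\Big\}\rho_G^2(K,\alpha).
$$
*Whenever the denominator on the right is positive,*
$$
\frac{\rho_G^2(K,\alpha)}n\le\rho_n^2(K,\alpha)\le\frac{\bar\rho^{\,2}}{n-4\bar\rho^{\,2}-\sqrt{2n\log(10/\alpha)}} .
$$
*In particular, if $d$, $K$ and $\alpha$ vary with $n$ so that $\alpha\to0$ and $\rho_G/\sqrt n\to0$, then $\sqrt n\,\rho_n/\rho_G\to1$.*

For example, let $K$ be the set of $s$-sparse vectors with $s\le\sqrt d$, and fix $\alpha$. Then $\rho_G^2\asymp s\log(1+d/s^2)$ [Collier, Comminges and Tsybakov (2017)]. Hence $\rho_n^2\asymp s\log(1+d/s^2)/n$ once this ratio is below a small constant. The coordinates may be asymmetric and dependent in any way that the covariance bound allows.

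The next result shows that some size condition is necessary in Theorems 2.1 and 3.1.

**Proposition 3.1.** *Let $K_1$ be the set of 1-sparse vectors in $\mathbb R^d$, $d\ge2$. For $\alpha<1/4$, we have $\rho_n^2(K_1,\alpha)\ge d^{1/n}-1$.*

Suppose $\log d\sim\kappa n$ and $\log(1/\alpha)=o(n)$. Thresholding the largest absolute coordinate gives $\rho_G^2/n\le2\kappa+o(1)$, whereas $\rho_n^2\ge e^\kappa-1-o(1)$. The Gaussian constant therefore fails at $\kappa=2$, and the ratio of the radii is unbounded as $\kappa$ grows. In this example both $D$ and $\rho_G^2$ are $O(\kappa n)$.

### 3.2. Robust $U$-statistics and the Euclidean alternative

For polynomial functionals we need neither a size condition nor a known variance. Let $X_1,\dots,X_n$ be i.i.d. with law $P$ on any measurable space. Let $h$ be a symmetric kernel of order $m$ with $\mathbb Eh^2<\infty$ and mean $\theta$. Write its Hoeffding decomposition as
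$$
h(x_1,\dots,x_m)-\theta=\sum_{\emptyset\ne B\subset\{1,\dots,m\}}h_{|B|}(x_B),
$$
where each $h_r$ is symmetric and integrates to zero in each argument. Let $I_r$ denote the $r$-fold Wiener–Itô integral over $L^2(P)$. The Gaussian counterpart of the centered $U$-statistic is $\sum_r\binom mr n^{-r/2}I_r(h_r)$.

For any kernel $f$, let $U_n(f)$ be its average over ordered tuples of distinct observations. Define
$$
W_j(t)=U_n\{(h-t)^{\otimes j}\},\qquad Q(t)=\max_{k\le j\le2k-1}|W_j(t)|^{1/j},
$$
where the $j$ factors of the tensor power use disjoint sets of arguments. Each $W_j$ is a polynomial with leading coefficient $\pm1$, so $Q$ attains its minimum. Let $\hat\theta$ be the smallest minimizer. The degree $k$ is the only tuning parameter.

**Theorem 3.2.** *Let $k\ge1$ and $n\ge4mk$. With probability at least $1-e^{-k}$,*
$$
|\hat\theta-\theta|\le14\sum_{r=1}^m\binom mr\Big(\frac2n\Big)^{r/2}\|I_r(h_r)\|_{L^{4k}} .
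$$
*For $m=2$, the right side is at most*
$$
C\Big\{\|h_1\|_{L^2}\sqrt{\frac kn}+\|h_2\|_{L^2}\frac{\sqrt k}n+\|h_2\|_{\rm op}\frac kn\Big\},\tag{3.1}
$$
*where $\|h_2\|_{\rm op}$ is the norm of the integral operator with kernel $h_2$ on $L^2(P)$.*

**Remark 3.1.** For completely degenerate kernels, Joly and Lugosi (2016) obtain an error of order $\|h_m\|_{L^2}(k/n)^{m/2}$. By hypercontractivity our bound is never larger, up to a constant depending on $m$. For $m=2$ it can be smaller by a factor $\sqrt k$. The inequality of Giné, Latała and Zinn (2000) for ordinary degenerate $U$-statistics contains the last two terms of (3.1), together with two more terms that require boundedness.

**Corollary 3.1.** *Let $0<\alpha<1/4$, $L=\log(1/\alpha)$ and $n\ge8\lceil L\rceil$. Then for every $d$, with absolute constants,*
$$
\rho_n^2(\mathbb R^d,\alpha)\asymp\frac{\sqrt{dL}+L}{n}.
$$

## 4. Summary and discussion

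Adaptive Huber localization followed by a complete multilinear expansion transfers Gaussian procedures to all distributions with bounded covariance. It recovers Gaussian testing radii and the Gaussian accuracy for arbitrary real functionals. The same second moment calculation gives Gaussian chaos deviations for $U$-statistics of every order.

The results have three limitations. First, they are statistical: we give no polynomial time algorithm for the pilot, for (2.2) or for $W_j$. Second, the tests use a known covariance bound, although some such restriction is unavoidable [Bahadur and Savage (1956)]. Third, when the Gaussian radius exceeds the noise level of a single observation, the answer depends on the cone. Corollary 3.1 and Proposition 3.1 show that the Gaussian rate can then either hold or fail, and we do not classify the cones in that regime.

## Appendix A: Proofs of the results in Section 2

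### A.1. Preliminaries

We use the Poisson tail bound
$$
\mathbb P(N\ge\lambda+x)\le\exp\{-x^2/(2(\lambda+x))\},\qquad x>0.\tag{A.1}
$$
Throughout, we extend the sample to an infinite i.i.d. sequence, so that (2.2) is defined for every value of $N$.

The first lemma is a version of the adaptive Huber deviation bound that holds at all distances. This allows $\Theta$ to be unbounded.

**Lemma A.1.** *Let $\xi_1,\dots,\xi_n$ be i.i.d. with mean zero and variance at most one. Let $a>0$ and $\tau=\sqrt{n/a}\ge4$. Any minimizer $\hat m$ of $\sum_i\ell_\tau(\xi_i-m)$ satisfies*
$$
\mathbb P(\hat m\ge t)\le\{5/(t\tau)\}^a\qquad\text{for all }t>0.
$$

*Proof.* By monotonicity of $\psi_\tau$, the event $\hat m\ge t$ implies $\sum_i\psi_\tau(\xi_i-t)\ge0$.

Suppose $t\le\tau/2$. Then
$$
\psi_\tau(\xi-t)\le\xi-t+(|\xi|-\tau/2)_+\le\xi-t+\xi^2/(2\tau).
$$
So $\psi_\tau(\xi-t)$ has mean at most $-t+1/(2\tau)$. Its variance is at most one, and it differs from its mean by at most $2\tau$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
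$$
\mathbb E\exp\{\psi_\tau(\xi-t)/(2\tau)\}\le\exp\{(1-t\tau)/(2\tau^2)\}.
$$
Since $xe^{(1-x)/2}\le5/4$ for $x>0$, Markov's inequality gives
$$
\mathbb P(\hat m\ge t)\le e^{a(1-t\tau)/2}\le\{5/(4t\tau)\}^a .
$$

If $\tau/2<t\le2\tau$, apply this bound at $\tau/2$, which is at least $t/4$.

If $t>2\tau$, a nonnegative sum requires at least $n/2$ of the $\xi_i$ to exceed $t-\tau>t/2$. This has probability at most $2^n(4/t^2)^{n/2}=(4/t)^{a\tau^2}$. Finally, $(4/t)^{\tau^2}\le(4/t)2^{1-\tau^2}\le4/(t\tau)$. ∎

**Proposition A.1.** *Under the assumptions of Theorem 2.1, $\mathbb P(\|\tilde\mu-\mu\|>10r_0)\le e^{-w}$.*

*Proof.* By maximality there is $\nu^*\in\Theta'$ with $\|\nu^*-\mu\|\le2r_0$. Iterating Condition 2.1 covers $\Theta\cap B(\nu^*,2^jr_0)$ by at most $2^{jD}$ balls of radius $r_0$. Each of these contains at most one point of $\Theta'$.

Let $j\ge4$, and let $\nu\in\Theta'$ satisfy $2^{j-1}r_0<\|\nu-\nu^*\|\le2^jr_0$. Let $u$ be the unit vector from $\nu^*$ to $\nu$. If $\nu$ beats $\nu^*$, then
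$$
\hat m(u)-\langle u,\mu\rangle\ge\tfrac12\|\nu-\nu^*\|-2r_0\ge2^{j-3}r_0 .
$$
Apply Lemma A.1 to the $n_1$ projected observations, with $a=D+w$. Since $r_0\tau\ge40$, this event has probability at most $2^{-j(D+w)}$. Summing over $\nu$ and $j$ gives a total of at most $\sum_{j\ge4}2^{-jw}\le e^{-w}$.

Outside these events, $\nu^*$ is not beaten from a distance greater than $8r_0$, and hence neither is $\tilde\mu$. Because $\hat m(-u)=-\hat m(u)$, one of any two distinct points beats the other. Thus $\|\tilde\mu-\nu^*\|\le8r_0$. ∎

The next proposition is the comparison itself. Write $\gamma_z=N(z,vI_d)$.

**Proposition A.2.** *Let $c\in\mathbb R^d$ and $\lambda,v>0$ be fixed. Suppose the $X_i'$ are i.i.d. with mean $\mu$ and*
$$
S:=\mathbb E(X_1'-c)(X_1'-c)^\top\preceq\kappa\lambda v\,I_d,\qquad 0<\kappa\le1 .
$$
*Then every $f\in L^2(\gamma_c)\cap L^2(\gamma_\mu)$ satisfies*
$$
\mathbb E\,\mathcal Tf=\int f\,d\gamma_\mu,\qquad \operatorname{var}(\mathcal Tf)\le\kappa\operatorname{var}_{\gamma_\mu}(f).
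$$

*Proof.* By translation we may take $c=0$. For $f_t(x)=\exp(\langle t,x\rangle-v\|t\|^2/2)$ we have $F(z)=e^{\langle t,z\rangle}$, so
$$
\mathcal Tf_t=\prod_{i\le N}(1+\langle t,Y_i\rangle/\lambda).
$$
For any integrable $g$, $\mathbb E\prod_{i\le N}g(Y_i)=\exp\{\lambda(\mathbb Eg(Y_1)-1)\}$. Therefore $\mathbb E\,\mathcal Tf_t=e^{\langle t,\mu\rangle}=\int f_t\,d\gamma_\mu$, and
$$
\mathbb E(\mathcal Tf_t\,\mathcal Tf_u)=e^{\langle t+u,\mu\rangle+t^\top Su/\lambda},\qquad \int f_tf_u\,d\gamma_\mu=e^{\langle t+u,\mu\rangle+v\langle t,u\rangle}.
$$

For a finite sum $f=\sum_lb_lf_{t_l}$, put $A_j=\sum_lb_le^{\langle t_l,\mu\rangle}t_l^{\otimes j}$. Expanding the exponentials gives
$$
\operatorname{var}(\mathcal Tf)=\sum_{j\ge1}\frac{\langle A_j,(S/\lambda)^{\otimes j}A_j\rangle}{j!},\qquad \operatorname{var}_{\gamma_\mu}(f)=\sum_{j\ge1}\frac{v^j\|A_j\|^2}{j!}.
$$
Since $(S/\lambda)^{\otimes j}\preceq(\kappa v)^jI\preceq\kappa v^jI$, both claims hold for such $f$. In particular, $\mathbb E(\mathcal Tf)^2\le\int f^2d\gamma_\mu$.

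These finite sums are dense in $L^2(\gamma_0+\gamma_\mu)$. Indeed, a function orthogonal to all of them is the density of a signed measure whose Laplace transform vanishes identically. Given a general $f$, choose finite sums $f^{(l)}\to f$ in this space. By the last inequality, $\mathcal Tf^{(l)}$ is a Cauchy sequence in $L^2(\mathbb P)$.

Each derivative of $F$ at $0$ is the $\gamma_0$-integral of $f$ times a polynomial, so it is continuous in $f\in L^2(\gamma_0)$. Since (2.2) is a finite sum, $\mathcal Tf^{(l)}\to\mathcal Tf$ for every realization. Hence the $L^2(\mathbb P)$ limit is $\mathcal Tf$, and both claims pass to the limit. ∎

### A.2. Proof of Theorem 2.1

*(i)* Let
$$
\mathcal E=\{\|\tilde\mu-\mu\|\le10r_0\}\cap\{N\le n-n_1\}.
$$
Since $n_1\le2\eta n$, (A.1) with $x=2\eta n$ gives $\mathbb P(N>n-n_1)\le e^{-2\eta^2n}\le e^{-w}$. With Proposition A.1, this shows $\mathbb P(\mathcal E)\ge1-2e^{-w}$.

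Condition on a pilot sample for which $\|\tilde\mu-\mu\|\le10r_0$. The remaining observations satisfy
$$
S=\Sigma+(\mu-\tilde\mu)(\mu-\tilde\mu)^\top\preceq(1+100r_0^2)I_d=(\lambda/n_*)I_d .
$$
Both $\tilde\mu$ and $\mu$ lie in $\Theta$, so Proposition A.2 applies to each coordinate of $T$, with $\kappa=1$. Conditionally, $\mathbb E\|\mathcal TT-b\|^2\le\mathbb E\|T(Z)-b\|^2$. Since $\widetilde T=\mathcal TT$ on $\mathcal E$, integrating over the pilot sample proves (i).

*(ii)* Define $s(x)=2x_+^2$ for $x\le1/2$, and $s(x)=1-s(1-x)$ for $x>1/2$. Then $0\le s\le1$, and for all real $x$,
$$
s(x)\le2x^2,\qquad 1-s(x)\le2(1-x)^2 .
$$
Put $\phi^\dagger=s(\widetilde\phi)$. Apply (i) with $b=0$ and $b=1$, and use $\phi^2\le\phi$ and $(1-\phi)^2\le1-\phi$.

*(iii)* Write $g=g(\mu)$. For an interval $J$, let $\widetilde T[J]$ be the result of applying Step 2 to the statistic $1(T\in J)$. By (i), for $b\in\{0,1\}$,
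$$
\mathbb P\big(\mathcal E,\ |\widetilde T[J]-b|\ge1/2\big)\le4\,\mathbb P\big\{1(T(Z)\in J)\ne b\big\}.\tag{A.2}
$$

Enumerate the intervals $J_l=[(l-1)\varepsilon,(l+2)\varepsilon]$, $l\in\mathbb Z$. Let $t_0$ be the midpoint of the first one with $\widetilde T[J_l]\ge1/2$. One of the intervals contains $[g-\varepsilon,g+\varepsilon]$; apply (A.2) to it with $b=1$. Apply (A.2) with $b=0$ to all intervals disjoint from $[g-\varepsilon,g+\varepsilon]$, noting that each real number lies in at most four intervals. Outside a subset of $\mathcal E$ of probability $4\delta+16\delta$, the point $t_0$ exists and $|t_0-g|\le5\varepsilon/2$.

Now let $\hat g$ be the smallest $t\in(\varepsilon/k)\mathbb Z$ with $t\ge t_0-4\varepsilon$ and $\widetilde T[(t,\infty)]<1/2$. Set $\hat g=0$ if either search fails. Apply (A.2) with $b=1$ to the at most $11k/2+1$ grid points in $[g-13\varepsilon/2,g-\varepsilon)$. Apply it with $b=0$ to the first grid point that is at least $g+\varepsilon$. Outside these further events,
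$$
g-\varepsilon\le\hat g\le g+\varepsilon+\varepsilon/k .
$$
The total failure probability is at most $(28+22k)\delta+2e^{-w}\le50k\delta+2e^{-w}$. ∎

## Appendix B: Proofs of the results in Section 3

### B.1. Proof of Theorem 3.1

The lower bound holds because the class contains the Gaussian distributions.

We first show that
$$
\rho_G(K,\alpha/10)\le\bar\rho .\tag{B.1}
$$
We use the hypercontractive inequality of Nelson (1973): if $0<\kappa<1$ and $f_\kappa(x)=\mathbb Ef(\sqrt\kappa\,x+\sqrt{1-\kappa}\,G)$, then $\|f_\kappa(G)\|_{L^{1+1/\kappa}}\le\|f(G)\|_{L^2}$.

Put $\beta=8/\log(1/(4\alpha))$ and $\kappa=1/(1+\beta)$. Let $\phi$ have both errors at most $\alpha$ at radius $\rho$ and unit variance. Given $x\sim N(\mu,\kappa I_d)$, reject when $\mathbb E_G\,\phi(x+\sqrt{1-\kappa}\,G)\ge1/2$. Apply Nelson's inequality to $f=\phi$ under the null and to $f=1-\phi(\mu+\cdot)$ under the alternative. In both cases $\mathbb Ef(G)^2\le\alpha$. By Markov's inequality, both errors of the new test are at most
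$$
2^{2+\beta}\alpha^{1+\beta/2}=(4\alpha)^{1+\beta/2}=4e^{-4}\alpha\le\alpha/10 .
$$
Rescaling to unit variance multiplies the radius by $\sqrt{1+\beta}$, which proves (B.1).

Now put $\lambda=n-\sqrt{2n\log(10/\alpha)}$, and take any $\rho>\bar\rho$ with $4\rho^2<\lambda$. Set
$$
v=1/(\lambda-4\rho^2),\qquad\varepsilon=\rho\sqrt v,\qquad\text{so that}\quad\lambda v=1+4\varepsilon^2 .
$$
By (B.1) there is a test $\phi$ for $N(\mu,vI_d)$ with both errors at most $\alpha/10$ at radius $\varepsilon$. For $j\ge0$, let $V_j=\mathcal T\phi$, computed with center $0$ from the observations $2^{-j}X_i$. The same $N\sim\mathrm{Poisson}(\lambda)$ is used for all $j$. Reject if $N\le n$ and $V_j\ge1/2$ for some $j$.

Under the null, Proposition A.2 with $\kappa=4^{-j}$ gives $\mathbb EV_j\le\alpha/10\le1/10$ and $\operatorname{var}(V_j)\le4^{-j}\alpha/10$. By Chebyshev's inequality, the rejection probability is at most
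$$
\frac{1}{(0.4)^2}\cdot\frac43\cdot\frac\alpha{10}\le\alpha .
$$

If $\mu\in K$ and $\|\mu\|\ge\varepsilon$, choose $j\ge0$ with $\varepsilon\le2^{-j}\|\mu\|<2\varepsilon$. The rescaled observations have mean in $K$, and their second moment matrix is at most $(1+4\varepsilon^2)I_d=\lambda vI_d$. Proposition A.2 gives $\mathbb E(1-V_j)^2\le\alpha/10$, so $\mathbb P(V_j<1/2)\le4\alpha/10$. Also $\mathbb P(N>n)\le\alpha/10$ by (A.1).

Thus $\rho_n\le\varepsilon$, and letting $\rho\downarrow\bar\rho$ proves the upper bound.

For the last assertion, the Neyman–Pearson lemma gives $\rho_G\ge2\Phi^{-1}(1-\alpha)$. Hence $\log(1/\alpha)=O(\rho_G^2)=o(n)$, the denominator is $n(1-o(1))$, and $\bar\rho\sim\rho_G$. ∎

### B.2. Proof of Proposition 3.1

Put $M^2=d^{1/n}-1$ and $q=1/(1+M^2)$, so that $q^{-n}=d$. Under $P_0$, let the coordinates be independent, each equal to $M$ with probability $q$ and to $-1/M$ otherwise. They have mean zero and variance one. Obtain $P_j$ from $P_0$ by setting coordinate $j$ equal to $M$. Then $P_j$ has mean $Me_j$ and covariance at most $I_d$.

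The likelihood ratio $dP_j^n/dP_0^n$ equals $d$ if coordinate $j$ is $M$ in all $n$ observations, and is zero otherwise. Under $P_0^n$ these ratios are independent over $j$, each with variance $d-1$. So the uniform mixture of the $P_j^n$ has chi-squared divergence $(d-1)/d<1$ from $P_0^n$, and total variation distance less than $1/2$. The two errors of any test at radius $M$ therefore sum to more than $1/2$. ∎

### B.3. Proof of Theorem 3.2

Put
$$
\sigma_k=\sum_{r=1}^m\binom mr(2/n)^{r/2}\|I_r(h_r)\|_{L^{4k}}.
$$
We show that $Q(\theta)$ is small, and that $Q$ cannot be small at two distant points.

*Step 1.* Let $j\le2k-1$. The Hoeffding decomposition gives
$$
W_j(\theta)=\sum_{r_1,\dots,r_j=1}^m\ \prod_{l=1}^j\binom m{r_l}\ U_n(h_{r_1}\otimes\cdots\otimes h_{r_j}).
$$
Fix one term. Let $p=\sum_lr_l\le n/2$, and let $f$ be the symmetrization of its kernel. Since $f$ integrates to zero in each argument,
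$$
\mathbb E\,U_n(f)^2=\binom np^{-1}\|f\|_{L^2}^2\le(2/n)^p\,p!\,\|f\|_{L^2}^2=(2/n)^p\,\mathbb E\,I_p(f)^2 .
$$
By the product formula for Wiener–Itô integrals [Janson (1997)], $I_p(f)$ is the orthogonal projection of $\prod_lI_{r_l}(h_{r_l})$ onto the chaos of order $p$. Hölder's inequality then gives
$$
\|I_p(f)\|_{L^2}\le\prod_{l=1}^j\|I_{r_l}(h_{r_l})\|_{L^{2j}} .
$$
Summing over $r_1,\dots,r_j$ yields $\|W_j(\theta)\|_{L^2}\le\sigma_k^j$. By Markov's inequality,
$$
\mathbb P\{Q(\theta)>e\sigma_k\}\le\sum_{j\ge k}e^{-2j}\le e^{-k}.\tag{B.2}
$$

*Step 2.* We claim that for every sample and all real $s,t$,
$$
|t-s|\le5\max\{Q(s),Q(t)\}.\tag{B.3}
$$
Define a linear functional $\Lambda$ on polynomials in $y$ of degree at most $2k-1$ by $\Lambda(1)=1$ and $\Lambda(y^j)=W_j(0)$. Expanding the tensor power and using the symmetry of $U_n$ shows that $W_j(t)=\Lambda\{(y-t)^j\}$.

Put $\Delta=t-s$ and $q=\max\{Q(s),Q(t)\}$. Since $\Delta=(y-s)+(t-y)$,
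$$
\Delta^{2k-1}=\sum_{i=0}^{2k-1}\binom{2k-1}i\Lambda\big\{(y-s)^i(t-y)^{2k-1-i}\big\}.
$$
If $i\ge k$, substitute $t-y=\Delta-(y-s)$ and expand. Only powers of $y-s$ between $k$ and $2k-1$ occur. The value of $\Lambda$ is therefore bounded in absolute value by
$$
q^i(|\Delta|+q)^{2k-1-i}\le q^k(|\Delta|+q)^{k-1}.
$$
If $i<k$, expanding in powers of $t-y$ gives the same bound. Hence
$$
|\Delta|^{2k-1}\le2q\,\{4q(|\Delta|+q)\}^{k-1}.
$$
If $q<|\Delta|/5$, the right side is less than $\frac25(24/25)^{k-1}|\Delta|^{2k-1}$, a contradiction. This proves (B.3).

Since $Q(\hat\theta)\le Q(\theta)$, (B.2) and (B.3) give $|\hat\theta-\theta|\le5e\sigma_k\le14\sigma_k$ with probability at least $1-e^{-k}$.

For $m=2$, $I_1(h_1)$ is centered normal with variance $\|h_1\|_{L^2}^2$. Also $I_2(h_2)=\sum_ia_i(G_i^2-1)$, where the $a_i$ are the eigenvalues of $h_2$. Bernstein's inequality bounds the $L^p$ norm of this sum by $C(\sqrt p\,\|h_2\|_{L^2}+p\|h_2\|_{\rm op})$, which gives (3.1). ∎

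### B.4. Proof of Corollary 3.1

Take $h(x,y)=\langle x,y\rangle$ and $k=\lceil L\rceil$. Then
$$
\theta=\|\mu\|^2,\qquad\|h_1\|_{L^2}^2=\mu^\top\Sigma\mu,\qquad\|h_2\|_{L^2}^2=\operatorname{tr}(\Sigma^2),\qquad\|h_2\|_{\rm op}=\|\Sigma\|_{\rm op}.
$$
If $\Sigma\preceq I_d$, then (3.1) and Young's inequality give, with probability at least $1-\alpha$,
$$
\big|\hat\theta-\|\mu\|^2\big|\le\|\mu\|^2/2+b,\qquad b=C(\sqrt{dL}+L)/n .
$$
The test that rejects when $\hat\theta>b$ has both errors at most $\alpha$ whenever $\rho^2>4b$.

For the lower bound we use the standard Gaussian argument. Draw $\mu$ uniformly from $\{\pm\rho/\sqrt d\}^d$. For one observation with unit variance, the likelihood ratio has null second moment $\cosh^d(\rho^2/d)\le e^{\rho^4/(2d)}$. If both errors of a test are at most $\alpha$, the Cauchy–Schwarz inequality gives $(1-\alpha)^2\le\alpha e^{\rho^4/(2d)}$. For $\alpha<1/4$ this implies $\rho^4\ge dL$. Together with $\rho_G\ge2\Phi^{-1}(1-\alpha)$ and $\rho_n\ge\rho_G/\sqrt n$, this proves the claim. ∎
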